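\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Nonlinear Liouville theorems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the equation $\Delta u=W'(u)$ in $\R^2$. Monotone or stable solutions are known to be one-dimensional if $\int_{B_R}|\nabla u|^2\leq CR^2$, and the linear Liouville theorem behind this fact allows only logarithmic improvements. We show that the nonlinear problem has different thresholds. If $W$ is bounded above, monotone solutions are one-dimensional with no growth assumption, and stable solutions are one-dimensional if $\int_{B_R}|\nabla u|^2\leq CR^\gamma$ for some $\gamma<4$. The exponent $4$ is optimal. If $W$ is unbounded above only at $+\infty$, monotone solutions with $|\nabla u|^2-2W(u)$ bounded are one-dimensional provided that $\int^\infty(1+W_+)^{-3/2}=\infty$. This condition is also sharp. In particular, for every $a>1/2$ we obtain a monotone solution which is not one-dimensional and satisfies $|\nabla u|\leq C(1+|x|)^a$.
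\end{abstract}
\maketitle

\section{Introduction and main results}

The following problem was posed by De Giorgi \cite{DG} in 1978.

\medskip

{\bf Conjecture.} If $N\leq 8$, a bounded solution of $\Delta u=u^3-u$ in $\R^N$ which increases strictly in one direction is one-dimensional, that is, it has the form $u(x)=g(e\cdot x)$.

\medskip

The cases $N=2$ and $N=3$ are due to Ghoussoub and Gui \cite{GG} and to Ambrosio and Cabr\'e \cite{AC}, and there are counterexamples for $N\geq 9$ \cite{DKW}. The case $N=4$ was recently obtained in \cite{CFFFS,LLW}, and a proof up to $N=8$ is announced in \cite{OAI}. These recent works concern the Allen--Cahn nonlinearity. In contrast, for $N\leq 3$ the result is known for every nonlinearity \cite{AAC}, because it rests on a linear Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN}. That theorem was improved by Moschini \cite{MO}, and its final form was found by Villegas \cite{V}. We write $B_R=\{|x|<R\}$.

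\begin{theorem}[\cite{V}]\label{linear}
Let $0<\Psi\in C^1([1,\infty))$ be convex for large $R$, with $\Psi'>0$. Then $\int_1^\infty 1/\Psi'=\infty$ if and only if the following holds: whenever $0<\varphi\in L^\infty_{loc}(\R^N)$ and $\sigma\in H^1_{loc}(\R^N)$ satisfy $\operatorname{div}(\varphi^2\nabla\sigma)=0$ and $\int_{B_R}(\varphi\sigma)^2\leq\Psi(R)$ for all $R\geq1$, the function $\sigma$ is constant.
\end{theorem}

In the application to the conjecture, $\varphi$ and $\varphi\sigma$ are partial derivatives of $u$, so the hypothesis becomes a bound for $\int_{B_R}|\nabla u|^2$. Theorem \ref{linear} admits $\Psi=CR^2(1+\log R)$, but no power greater than $2$. Its counterexamples, however, do not come from a semilinear equation. This raises the question of which growth really forces one-dimensional symmetry. We study this question for
\begin{equation}\label{eq}
\Delta u=W'(u)\quad\mbox{in }\R^2,\qquad W\in C^2(\R),\quad u\in C^2(\R^2).
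\end{equation}
Solutions are not assumed to be bounded. We use the following notions.

\medskip

{\bf Monotone and stable solutions.} A solution is monotone if $\partial u/\partial x_2>0$. It is stable in an open set $\Omega$ if $\int|\nabla\xi|^2+W''(u)\xi^2\geq0$ for every Lipschitz function $\xi$ with compact support in $\Omega$. Monotone solutions are stable in $\R^2$.

\medskip

{\bf Modica's function.} This is the function $P=\frac12|\nabla u|^2-W(u)$ of \cite{Mod}. It is constant for every one-dimensional solution, whatever its growth.

\medskip

Stable solutions of \eqref{eq} with bounded gradient are one-dimensional, see \cite{BCN,Da,FSV}. Some restriction is needed in general, as shown by the monotone solutions $x_1^2/2+x_2$ of $\Delta u=1$ and $e^{x_1}+e^{x_2}$ of $\Delta u=u$. For results without a gradient bound in half-planes, see \cite{BF}, and for growth criteria for stable solutions, see \cite{HZZ}. To our knowledge, no symmetry result for a general class of potentials has allowed $\int_{B_R}|\nabla u|^2$ to grow like $R^\gamma$ with $\gamma>2$.

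Our first result says that only the positive part of the potential needs to be controlled.

\begin{theorem}\label{mono}
Let $u$ be a monotone solution of \eqref{eq} such that $W(u)$ is bounded above. Then $u$ is one-dimensional. More generally, the same is true if
$$\int_{B_R}\min\{|\nabla u|^2,\,1+W(u)_+\}\leq\Psi(R)\quad\mbox{for all }R\geq1,$$
where $\Psi$ is as in Theorem \ref{linear} and $\int_1^\infty1/\Psi'=\infty$.
\end{theorem}

This applies, for instance, to every monotone solution of $\Delta u=\sin u$, or of $\Delta u=f(u)$ with $f\in C^1(\R)\cap L^1(\R)$. It also settles the polynomial case.

\begin{corollary}\label{poly}
Let $W'$ be a polynomial. All monotone solutions of \eqref{eq} are one-dimensional, except when $W'$ is a nonzero constant or has degree one and positive slope.
\end{corollary}

For stable solutions a growth condition is necessary, and the critical exponent turns out to be $4$.

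\begin{theorem}\label{stable}
Let $u$ be a solution of \eqref{eq}, stable outside a compact set, such that $W(u)$ is bounded above. Suppose that, for some $\gamma<4$,
$$\int_{B_R}|\nabla u|^2\leq CR^\gamma\quad\mbox{for all }R\geq1.$$
Then this bound holds with $\gamma=2$. If $u$ is stable in $\R^2$, it is one-dimensional.
\end{theorem}

The stable solution $x_1^2-x_2^2$ of $\Delta u=0$ shows that $\gamma=4$ cannot be allowed.

We next turn to potentials which are unbounded above. For solutions with bounded Modica function, the next two theorems give an integral condition that plays the role of $\int^\infty 1/\Psi'=\infty$ in Theorem \ref{linear}.

\begin{theorem}\label{rigid}
Suppose that $W$ is bounded above on $(-\infty,0]$ and that
\begin{equation}\label{cond}
\int_0^\infty\frac{dt}{(1+W(t)_+)^{3/2}}=\infty .
\end{equation}
Then every monotone solution of \eqref{eq} with $P$ bounded is one-dimensional.
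\end{theorem}

\begin{theorem}\label{counter}
Let $W_0\in C^\infty([1,\infty))$ satisfy $W_0>0$, $W_0'>0$,
$$\int_1^\infty W_0^{-3/2}<\infty\quad\mbox{and}\quad\int_1^\infty W_0^{-1/2}=\infty .$$
Then $W_0$ has an extension $W\in C^\infty(\R)$, with $W'>0$, for which \eqref{eq} has a monotone solution $u$ that is bounded below, satisfies $1\leq P\leq3$, and is not one-dimensional. If $W_0(t)=t^p$ with $2/3<p<2$, then
$$|\nabla u(x)|\leq C(1+|x_1|)^{p/(2-p)} .$$
\end{theorem}

Since $p/(2-p)\to1/2$ as $p\to2/3$, for every $\gamma>3$ there is a counterexample with $\int_{B_R}|\nabla u|^2\leq CR^\gamma$. Hence the bound on $W(u)$ cannot be dropped from Theorem \ref{stable}. The growth rates $|x|^{3/2}$ and $|x|^2$ that correspond to $\gamma=3$ and $\gamma=4$ are the least possible ones for nonconstant radial stable solutions in dimensions $1$ and $2$, see \cite{CC,V2}.

\begin{remark}
Let $W$ be bounded above on $(-\infty,1]$ and equal to $t^p$ on $[1,\infty)$. If $p>2$, all solutions are bounded above by the Keller--Osserman theorem, so Theorem \ref{mono} applies. If $2/3<p\leq2$, symmetry fails for some such $W$. If $0<p\leq2/3$, it holds for monotone solutions with $P$ bounded.
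\end{remark}

\begin{remark}
We have not been able to remove the bound on $P$ from Theorem \ref{rigid}. Thus, for arbitrary $W$ and with no assumption on $P$, we only know that the critical exponent $\gamma$ for monotone solutions lies in $[2,3]$. We expect it to be $3$. Our rigidity proofs are two-dimensional and give nothing for $N\geq3$.
\end{remark}

All the proofs use the fact that $P$ is conjugate to the angle of $\nabla u$ (Lemma \ref{conj}). The equation for this angle was used in \cite{Fa}. For steady Euler flows, where $-P$ is the pressure, the angle and the pressure are studied in \cite{HN,GXX} in the case of bounded velocities. Our main device is to localize in the values of $P$, which separates the plane into bands where $|\nabla u|$ is essentially a function of $u$.

\section{Proof of Theorem \ref{mono}}

Subscripts on $u$ and $P$ denote partial derivatives. We put $\rho=|\nabla u|$ and, where $\rho>0$, we write locally $\nabla u=\rho(\cos\theta,\sin\theta)$. We set $\nabla\theta=0$ where $\rho=0$. If $u$ is monotone, $\theta$ is a globally defined $C^1$ function with values in $(0,\pi)$.

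\begin{lemma}\label{conj}
Let $u$ be a solution of \eqref{eq}. Then
\begin{equation}\label{id}
\rho^2\nabla\theta=u_1\nabla u_2-u_2\nabla u_1=(P_2,-P_1).
\end{equation}
For almost every $c$, we have $\nabla P\neq0$ on $\{P=c\}$. Along each component $\Gamma$ of such a level set, $\theta$ is strictly monotone and $|d\theta/ds|=|\nabla\theta|$. If $\Gamma$ is bounded, it is a closed curve and $\int_\Gamma|\nabla\theta|\,ds\geq2\pi$. Otherwise it is a curve with two ends, both leaving every compact set.
\end{lemma}

\noindent\textbf{Proof.} Using the equation, $P_1=u_2u_{12}-u_1u_{22}$ and $P_2=u_1u_{12}-u_2u_{11}$, which is \eqref{id}. By elliptic regularity $u\in W^{3,s}_{loc}$, and so $P\in W^{2,s}_{loc}$, for every $s<\infty$. The Morse--Sard theorem holds for such functions in the plane \cite{DP}, so almost every $c$ is a regular value. On a regular level set, \eqref{id} shows that $\rho>0$ and that $\nabla\theta$ is a nonzero tangent vector. Along a closed curve the total change of $\theta$ is then a nonzero multiple of $2\pi$. \qed

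\medskip

\noindent\textbf{Proof of Theorem \ref{mono}.} Let $X(s)=\int_0^s(1+|t|)^{-1}dt$, and define
$$\varphi^2=\frac{\rho^2}{1+|P|}>0,\qquad\sigma=\frac{\theta}{\pi\sqrt2}.$$
By \eqref{id}, $\varphi^2\nabla\theta=(\partial_2X(P),-\partial_1X(P))$. Hence $\operatorname{div}(\varphi^2\nabla\sigma)=0$ in the sense of distributions. Since $\rho^2=2(P+W(u))$, we have
$$(\varphi\sigma)^2\leq\tfrac12\varphi^2\leq\min\{\rho^2,\,1+W(u)_+\}.$$
Theorem \ref{linear} shows that $\theta$ is constant, so $u$ is one-dimensional. When $W(u)$ is bounded above we can take $\Psi(R)=CR^2$. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{poly}.} If $W'=0$, or $W'$ has degree one and negative slope, then $W$ is bounded above. Let $W'$ have degree at least two. If $W(t)\to+\infty$ as $t\to+\infty$, then $W'(t)\geq ct^2$ for large $t$, and $u$ is bounded above by the Keller--Osserman theorem \cite{K,O}. In the same way, if $W(t)\to+\infty$ as $t\to-\infty$, then $u$ is bounded below. In all cases $W(u)$ is bounded above and Theorem \ref{mono} applies. The exceptional cases have the solutions $ax_1^2/2+x_2$ for $W'=a$, and $t_0+e^{kx_1}+e^{kx_2}$ for $W'(t)=k^2(t-t_0)$, $k>0$. \qed

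\section{Proof of Theorem \ref{stable}}

If $u$ is stable in $\Omega$, the Sternberg--Zumbrun inequality \cite{SZ,FSV} reads
\begin{equation}\label{SZ}
\int\rho^2|\nabla\theta|^2\phi^2\leq\int\rho^2|\nabla\phi|^2
\end{equation}
for every Lipschitz function $\phi$ with compact support in $\Omega$.

In this section we subtract a constant from $W$ so that $W(u)\leq-1/2$, and we define $h=\frac12\log(2P)$. Then $e^{2h}\geq\rho^2+1$, and by \eqref{id}
\begin{equation}\label{gradh}
|\nabla h|=e^{-2h}\rho^2|\nabla\theta|\leq|\nabla\theta| .
\end{equation}

\begin{lemma}\label{weighted}
Let $u$ be stable in $\Omega$ and let $0<\varepsilon<1$. For every Lipschitz function $\psi$ with compact support in $\Omega$,
$$\int e^{2\varepsilon h}|\nabla h|\,|\nabla\theta|\,\psi^2\leq\frac1{\varepsilon^2}\int\rho^{2\varepsilon}|\nabla\psi|^2 .$$
\end{lemma}

\noindent\textbf{Proof.} Take $\phi=e^{-(1-\varepsilon)h}\psi$ in \eqref{SZ}. By convexity and \eqref{gradh},
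$$|\nabla\psi-(1-\varepsilon)\psi\nabla h|^2\leq\varepsilon^{-1}|\nabla\psi|^2+(1-\varepsilon)\psi^2|\nabla\theta|^2 .$$
Since $\rho|\nabla\theta|\leq|D^2u|$, all the integrals are finite, and we obtain
$$\varepsilon\int\rho^2e^{-2(1-\varepsilon)h}|\nabla\theta|^2\psi^2\leq\frac1\varepsilon\int\rho^2e^{-2(1-\varepsilon)h}|\nabla\psi|^2 .$$
Now use the equality in \eqref{gradh} on the left, and $\rho\leq e^h$ on the right. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{stable}.} For $r\geq1$ let
$$M(r)=\max_{1\leq s\leq r}\frac1{\pi s^2}\int_{B_s}\rho^2 .$$
This function is continuous and nondecreasing. We have to show that it is bounded, so suppose that $M(r)\to\infty$. Since $\gamma<4$, we can fix $0<a<b<1$ such that $M(r)\leq Cr^{2a}$. Put $T(r)=\frac12\log M(r)$ for large $r$. There is a point of $\overline{B_r}$ where $\rho^2\geq M(r)$, and therefore
\begin{equation}\label{attained}
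\max_{\overline{B_r}}h>T(r).
\end{equation}

Fix $R_0\geq1$ such that $u$ is stable in $\{|x|>R_0/2\}$. Let $\zeta$ be a smooth function equal to $0$ in $B_{R_0}$ and to $1$ outside $B_{2R_0}$, and let $c_0$ be the maximum of $h$ on $\overline{B_{2R_0}}$. We shall use three parameters: $K>1$, $0<\varepsilon<1$, and $r_0\geq2R_0$ with $T(r_0)>c_0$. Define
$$\psi_0(r)=\min\{1,(r/r_0)^{-\varepsilon b}\},\qquad I=\int_{r_0}^\infty M(r)^\varepsilon\psi_0(r)^2\,\frac{dr}r ,$$
$$D=\int_{\{h>c_0\}}e^{2\varepsilon h}|\nabla h|\,|\nabla\theta|\,\psi_0(|x|)^2\,dx .$$
The integral $I$ is finite because $a<b$. Moreover $I\geq M(r_0)^\varepsilon/(2\varepsilon b)$, so that $I\to\infty$ as $r_0\to\infty$.

\smallskip

{\it Step 1. An upper bound for $D$.} By Jensen's inequality, $\int_{B_r}\rho^{2\varepsilon}\leq\pi r^2M(r)^\varepsilon$ for $r\geq1$. We apply Lemma \ref{weighted} to $\zeta\psi_0(|x|)$ multiplied by a standard cutoff at scale $R$. The error caused by this cutoff is $O(R^{2\varepsilon(a-b)})$, so we may let $R\to\infty$. An integration by parts in the radius gives
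\begin{align*}
\frac1{\varepsilon^2}\int\rho^{2\varepsilon}|\psi_0'(|x|)|^2
&=b^2r_0^{2\varepsilon b}\int_{|x|>r_0}\rho^{2\varepsilon}|x|^{-2-2\varepsilon b}\\
&\leq b^2r_0^{2\varepsilon b}(2+2\varepsilon b)\int_{r_0}^\infty\pi M(r)^\varepsilon r^{-1-2\varepsilon b}\,dr .
\end{align*}
Since $\zeta=1$ on $\{h>c_0\}$, we conclude that
\begin{equation}\label{upper}
D\leq2\pi b^2(1+\varepsilon)I+C_\varepsilon ,
\end{equation}
where $C_\varepsilon=\varepsilon^{-2}\int\rho^{2\varepsilon}|\nabla\zeta|^2$ does not depend on $r_0$.

\smallskip

{\it Step 2. Closed level curves.} For $c>c_0$ define
$$r(c)=\min\{r\geq r_0:T(r)\geq c\},\qquad\omega(c)=e^{2\varepsilon c}\psi_0(r(c))^2 .$$
We have $\psi_0(r(c))^2=2\varepsilon b\int_{r(c)}^\infty\psi_0^2\,dr/r$, so Fubini's theorem gives
\begin{equation}\label{total}
\int_{c_0}^\infty\omega(c)\,dc=b\int_{r_0}^\infty\big(M(r)^\varepsilon-e^{2\varepsilon c_0}\big)\psi_0^2\,\frac{dr}r=bI-\frac{e^{2\varepsilon c_0}}{2\varepsilon}.
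\end{equation}
Let $S$ be the set of those $c>c_0$ for which
$$\int_{\{h=c,\ r(c)\leq|x|\leq Kr(c)\}}\frac{ds}{|x|}\geq\log K .$$
Take a regular value $c>c_0$ of $h$ outside $S$. Then $\{h=c\}$ misses some circle $\partial B_r$ with $r(c)\leq r\leq Kr(c)$. On the other hand, it meets $B_{r(c)}$, by \eqref{attained} and because $h(0)<c$. Thus it has a component contained in $B_{Kr(c)}$. On this component $\psi_0(|x|)\geq K^{-\varepsilon}\psi_0(r(c))$. By Lemma \ref{conj} and the coarea formula,
\begin{equation}\label{closed}
D\geq2\pi K^{-2\varepsilon}\int_{(c_0,\infty)\setminus S}\omega(c)\,dc .
\end{equation}

\smallskip

{\it Step 3. The remaining levels.} Let $F$ be the set of points $x$ with $h(x)>c_0$ and $r(h(x))\leq|x|\leq Kr(h(x))$. On $F$ we have
$$|x|\geq r_0,\qquad h(x)\leq T(|x|),\qquad\psi_0(r(h(x)))\leq K^\varepsilon\psi_0(|x|).$$
The coarea formula, the Cauchy--Schwarz inequality and \eqref{gradh} give
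\begin{equation}\label{open}
\log K\int_S\omega(c)\,dc\leq K^{2\varepsilon}\int_Fe^{2\varepsilon h}\psi_0(|x|)^2\,\frac{|\nabla h|}{|x|}\,dx\leq K^{2\varepsilon}D^{1/2}(2\pi I)^{1/2}.
\end{equation}

\smallskip

{\it Step 4. Conclusion.} From \eqref{total}, \eqref{closed} and \eqref{open},
$$bI-\frac{e^{2\varepsilon c_0}}{2\varepsilon}\leq K^{2\varepsilon}\left(\frac D{2\pi}+\frac{(2\pi ID)^{1/2}}{\log K}\right).$$
Divide by $I$, use \eqref{upper} and let $r_0\to\infty$. We get
$$b\leq K^{2\varepsilon}\left(b^2(1+\varepsilon)+\frac{2\pi b(1+\varepsilon)^{1/2}}{\log K}\right).$$
Letting $\varepsilon\to0$ and then $K\to\infty$, we find $b\leq b^2$. This is impossible, since $0<b<1$. Hence $M$ is bounded.

Finally, let $u$ be stable in $\R^2$ and nonconstant. As $\int_{B_R}\rho^2\leq CR^2$, the logarithmic cutoff in \eqref{SZ} gives $\rho\nabla\theta\equiv0$. So some directional derivative of $u$ vanishes on a ball. It solves $\Delta v=W''(u)v$, and by unique continuation it vanishes everywhere. \qed

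\section{Proof of Theorem \ref{rigid}}

Here and in the next section we use two standard facts. Stability is preserved by locally uniform limits of solutions. Also, a solution that depends only on $x_1$ is stable in $J\times\R$ if and only if it is stable in the interval $J$ as a function of one variable. This is seen by testing with $\xi(x_1)\eta(x_2/R)$.

\begin{lemma}\label{oned}
Let $g$ be a nonconstant stable solution of $g''=W'(g)$ in $\R$, with $g'(s_0)=0$. Then $g'\neq0$ on $(s_0,\infty)$ and $\int_{s_0+1}^\infty(g')^{-2}<\infty$.
\end{lemma}

\noindent\textbf{Proof.} By stability there is a positive solution $w$ of $w''=W''(g)w$. Since $g$ is not constant, $g''(s_0)\neq0$. The Wronskian of $w$ and $g'$ is constant, so on any interval $(s_0,s_1)$ where $g'\neq0$ we have
$$\left(\frac w{|g'|}\right)'=-\frac{w(s_0)|g''(s_0)|}{(g')^2}.$$
Thus $w/|g'|$ is positive and decreasing there, which gives both claims. \qed

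\medskip

Let $u$ be as in Theorem \ref{rigid}, and fix $A\geq1$ with $|P|\leq A$. Define
$$G(t)=\sqrt{2(W(t)_++A)},\qquad m(t)=\int_0^tG,\qquad H(t)=\int_0^t\frac1G .$$
Then $\rho\leq G(u)$, $G\geq1$, and $G$ is bounded on $(-\infty,0]$. By \eqref{cond}, the integral of $G^{-3}$ diverges at both ends of $\R$. Consequently $H$ is a diffeomorphism of $\R$. Note that $H(u)$ is $1$-Lipschitz.

\begin{lemma}\label{graph}
Every nonempty level set of $u$ is a $C^1$ graph over an interval of the $x_1$-axis.
\end{lemma}

\noindent\textbf{Proof.} Let $\overline u(x_1)$ and $\underline u(x_1)$ be the limits of $u$ as $x_2\to+\infty$ and $x_2\to-\infty$. Since $H(u)$ is Lipschitz, each of them is either identically infinite or finite everywhere. A finite limit $g$ is a stable solution of $g''=W'(g)$ with $|g'|\leq G(g)$.

Suppose that $g$ is not monotone. By Lemma \ref{oned}, $g$ is strictly monotone on a half-line on which $(g')^{-2}$ is integrable. It is unbounded there, because otherwise $g'$ would be bounded. The substitution $t=g(s)$ then shows that $G^{-3}$ is integrable at one end of $\R$, which is false.

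Hence $\{\underline u<t<\overline u\}$ is an interval for every $t$. The set $\{u=t\}$ is a graph over it, by the implicit function theorem. \qed

\medskip

By \eqref{id}, the form $u_1\,du-P\,dx_1$ is closed. This is one of the conservation laws of the stress-energy tensor. Let $V$ be a primitive:
\begin{equation}\label{dV}
dV=u_1\,du-P\,dx_1 .
\end{equation}
Integrating along the graphs of Lemma \ref{graph}, we obtain
\begin{equation}\label{same}
|V(x)-V(x')|\leq A|x_1-x_1'|\quad\mbox{whenever }u(x)=u(x').
\end{equation}

\begin{lemma}\label{mass}
There is a constant $C$ such that, for all $R,T>0$,
$$\int_{B_R\cap\{u\leq T\}}\rho^2\leq CR\,(m(T)+R).$$
\end{lemma}

\noindent\textbf{Proof.} Since $\rho$ is bounded on $\{u\leq0\}$, it suffices to consider the set $\{0\leq u\leq T\}$. On each vertical line, the integral of $u_2^2$ over this set is at most $\int_0^TG=m(T)$.

Now take a horizontal segment $[\alpha,\beta]\times\{x_2\}$ whose endpoints lie in this set, and write $v(s)=u(s,x_2)$. Suppose that $v(\alpha)\leq v(\beta)$, the other case being symmetric. The function
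$$\tilde v(s)=\min\Big\{v(\beta),\max_{[\alpha,s]}v\Big\}$$
is Lipschitz and nondecreasing, and it agrees with $v$ at $\alpha$ and $\beta$. Almost everywhere on $\{v=\tilde v\}$ we have $(v')^2\leq G(\tilde v)\tilde v'$, so this set contributes at most $m(T)$ to $\int(v')^2$. On each component of $\{v\neq\tilde v\}$ the function $\tilde v$ is constant, so $v$ takes the same value at both endpoints. By \eqref{dV} and \eqref{same}, the integral of $(v')^2$ over that component is at most $2A$ times its length. Therefore
$$\int_\alpha^\beta(v')^2\leq m(T)+2A(\beta-\alpha).$$
On each horizontal chord of $\overline{B_R}$, apply this between the first and the last point of $\{0\leq u\leq T\}$. The lemma follows from Fubini's theorem. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{rigid}.} Suppose that $u$ is not one-dimensional, so that $\nabla\theta\neq0$ at some point. By \eqref{id}, the map $(\theta,P)$ is a diffeomorphism from a bounded neighborhood $\mathcal N$ of this point onto an open rectangle $J_1\times J_2$. Put
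$$t_1=\sup_{\mathcal N}u,\qquad\kappa=\int_{J_1}\sin\theta\,d\theta>0 .$$

For $c\in J_2$, let $\Gamma_c$ be the component of $\{P=c,\ \nabla P\neq0\}$ that contains the arc $\mathcal N\cap\{P=c\}$. Since $\theta$ is single-valued, Lemma \ref{conj} shows that, for almost every $c$, both ends of $\Gamma_c$ go to infinity. The set $F=\bigcup_{c\in J_2}\Gamma_c$ is open, and by the coarea formula
\begin{equation}\label{finite}
\int_F\rho^2|\nabla\theta|^2=\int_F|\nabla P|\,|\nabla\theta|=\int_{J_2}\int_{\Gamma_c}|\nabla\theta|\,ds\,dc\leq\pi|J_2| .
\end{equation}

Fix $K>1$. For large $T$ let $R=m(T)/K$, so that $R\to\infty$ as $T\to\infty$. We may assume $T>t_1$ and $\mathcal N\subset B_{R/2}$. Let $S$ be the set of those $c\in J_2$ for which
$$\Gamma_c\cap\{u\leq T\}\cap(B_R\setminus B_{R/2})$$
has length at least $R/2$. By the coarea formula, the Cauchy--Schwarz inequality and Lemma \ref{mass},
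$$\frac R2\,|S|\leq\left(\int_{F\setminus B_{R/2}}\rho^2|\nabla\theta|^2\right)^{1/2}\big(C(K+1)R^2\big)^{1/2}.$$
In view of \eqref{finite}, $|S|\to0$ as $T\to\infty$.

Hence, for every large $T$, there is a regular value $c\in J_2\setminus S$. Starting from $\mathcal N$, the curve $\Gamma_c$ reaches the level $\{u=T\}$ in both directions before leaving $\overline{B_R}$. Let $\Gamma\subset\overline{B_R}\cap\{u\leq T\}$ be the arc between the first two such points, oriented so that $\theta$ increases. We estimate $\int_\Gamma u_1\,du$ in two ways.

The endpoints of $\Gamma$ lie on the same level of $u$, and $P=c$ on $\Gamma$. So \eqref{dV} and \eqref{same} give
\begin{equation}\label{small}
\left|\int_\Gamma u_1\,du\right|\leq4AR .
\end{equation}

On the other hand, $\rho=G_c(u)$ on $\Gamma$, where $G_c=\sqrt{2(W+c)}$. In particular $W+c>0$ on the interval $u(\Gamma)$, which contains $[t_1,T]$. The function $\mu(t)=\int_t^TG_c$ is nonnegative and decreasing on $u(\Gamma)$, and $\mu(u)$ vanishes at the endpoints of $\Gamma$. Integrating by parts,
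\begin{equation}\label{large}
-\int_\Gamma u_1\,du=\int_\Gamma\cos\theta\;d(\mu(u))=\int_\Gamma\mu(u)\sin\theta\,d\theta\geq\kappa\,\mu(t_1).
\end{equation}

It remains to compare $\mu(t_1)$ with $m(T)$. On $[t_1,T]$ we have $W>-A$, so $G^2-G_c^2\leq6A$ and $G-G_c\leq\sqrt{6A}$. The level $T$ is attained in $\overline{B_R}$, so $H(T)\leq H(u(0))+R\leq2R$ for large $T$. Thus $T^2\leq H(T)m(T)\leq2KR^2$, and
$$\mu(t_1)\geq m(T)-m(t_1)-\sqrt{6A}\,(T-t_1)\geq KR-\sqrt{12AK}\,R-C,$$
with $C$ independent of $T$. Combine this with \eqref{small} and \eqref{large}, divide by $R$ and let $T\to\infty$. We obtain
$$K\leq\sqrt{12AK}+\frac{4A}\kappa ,$$
which is false for large $K$. \qed

\section{Proof of Theorem \ref{counter}}

The solution will lie between two even one-dimensional solutions, and will be forced to pass through the minimum value of an unstable one. Ordered solutions were used to produce monotone solutions in one more dimension in \cite{JM}, and monotone heteroclinic solutions in strips were constructed in \cite{DR}.

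If $W$ is an increasing diffeomorphism of $\R$ and $E\in\R$, we denote by $g_E$ the solution of
$$g''=W'(g),\qquad W(g(0))=E,\qquad g'(0)=0 .$$
It is even and convex, and its Modica function is equal to $-E$.

\begin{lemma}\label{potential}
The function $W_0$ extends to a smooth increasing diffeomorphism $W$ of $\R$ with the following properties.
\begin{enumerate}
\item[i)] Each $g_E$ is defined on $\R$ and tends to $+\infty$ at infinity.
\item[ii)] $g_{-3}<g_E<g_{-1}$ on $\R$ for every $E\in(-3,-1)$.
\item[iii)] $g_{-2}$ is unstable in $(-L,L)$ for every large $L$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} We construct $U=W^{-1}$ through its derivative $q$. Let $q_*$ be a smooth positive extension to $\R$ of the function $(W_0^{-1})'$, which is defined on $[W_0(1),\infty)$. Let $k$ be a smooth function with $k=0$ on $[0,\infty)$ and $k'<0$ on $(-\infty,0)$. Let $\beta\geq0$ be a nonzero smooth function supported in $(0,1)$. For $\Lambda>0$ and $0<\delta<1/2$ put
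$$q(s)=q_*(s)+\Lambda k(s)+\beta\Big(\frac{s+2}\delta\Big),\qquad U(s)=1+\int_{W_0(1)}^sq .$$
Then $U$ is an increasing diffeomorphism of $\R$, and $W=U^{-1}$ extends $W_0$. The hypotheses on $W_0$ become
$$\int^\infty q(s)s^{-3/2}\,ds<\infty,\qquad\int^\infty q(s)s^{-1/2}\,ds=\infty .$$
Since $(g_E')^2=2(W(g_E)-E)$, for $w\geq E$ we have
\begin{equation}\label{X}
g_E(X(E,w))=U(w),\quad\mbox{where}\quad X(E,w)=\int_E^w\frac{q(s)\,ds}{\sqrt{2(s-E)}} .
\end{equation}
As $X(E,w)\to\infty$ when $w\to\infty$, we obtain i).

For $E\in[-3,-1]$ define the smooth function
$$S(E)=X(E,0)+\int_0^\infty q(s)\left(\frac1{\sqrt{2(s-E)}}-\frac1{\sqrt{2(s+2)}}\right)ds .$$
If $E<E'$, the difference $X(E,w)-X(E',w)$ is strictly decreasing for $w\geq E'$, and it tends to $S(E)-S(E')$. By \eqref{X},
\begin{equation}\label{order}
E<E'\ \mbox{ and }\ S(E)\geq S(E')\quad\Longrightarrow\quad g_E<g_{E'}\ \mbox{ on }\R .
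\end{equation}
Moreover, $\partial_EX(E,w)\to S'(E)$ as $w\to\infty$.

We now choose $\Lambda$ and $\delta$. The function $S$ depends linearly on $q$. The term $\Lambda k$ contributes $\Lambda\int_0^\infty k'(E+s)(2s)^{-1/2}ds<0$ to $S'(E)$. Fix $\Lambda$ so large that the contribution of $q_*+\Lambda k$ to $S'$ is negative on $[-3,-1]$. The last term of $q$ contributes to $S$ the function
$$S_\delta(E)=\int_E^0\beta\Big(\frac{s+2}\delta\Big)\frac{ds}{\sqrt{2(s-E)}} .$$
It satisfies $0\leq S_\delta\leq C\sqrt\delta$ on $[-3,-1]$ and vanishes on $[-3/2,-1]$. Furthermore, $|S_\delta'|\leq C\delta$ on $[-3,-5/2]$, and $S_\delta'(-2)=c\,\delta^{-1/2}$ with $c>0$. For small $\delta$ it follows that
$$S(-3)>S(E)>S(-1)\ \mbox{ for }-3<E<-1,\qquad S'(-2)>0 .$$
Together with \eqref{order}, the first property gives ii).

To prove iii), let $\xi=\partial_Eg_E$ at $E=-2$. It is an even solution of $\xi''=W''(g_{-2})\xi$, and $\xi(0)=q(-2)>0$. Differentiating \eqref{X}, we find $\xi=-g_{-2}'\,\partial_EX$ at the point $X(-2,w)$. This is negative for large $w$. So $\xi$ vanishes at two points $\pm s_0$, and $g_{-2}$ is unstable in $(-L,L)$ for every $L>s_0$. \qed

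\medskip

From now on $W$ is the potential given by Lemma \ref{potential}.

\begin{lemma}\label{strip}
For every large $L$ there is a solution $v$ of $\Delta v=W'(v)$ in the strip $\Sigma=(-L,L)\times\R$, even in $x_1$, such that
$$g_{-3}(x_1)\leq v\leq g_{-1}(x_1),\qquad v(0)=g_{-2}(0),\qquad\partial_2v>0,$$
and whose Modica function takes values in $[1,3]$.
\end{lemma}

\noindent\textbf{Proof.} {\it Step 1. Increasing boundary values.} Let $\psi$ be a smooth increasing function on $\R$, with bounded derivatives, whose limits are $g_{-3}(L)$ and $g_{-1}(L)$. Take $\lambda>0$ such that $\lambda t-W'(t)$ is nondecreasing on $[g_{-3}(0),g_{-1}(L)]$. Starting from $z^0=g_{-3}(x_1)$, let $z^{j+1}$ be the bounded solution of
$$-\Delta z^{j+1}+\lambda z^{j+1}=\lambda z^j-W'(z^j)\ \mbox{ in }\Sigma,\qquad z^{j+1}=\psi(x_2)\ \mbox{ on }\partial\Sigma .$$
By the maximum principle, $g_{-3}\leq z^j\leq z^{j+1}\leq g_{-1}$, and each $z^j$ is even in $x_1$ and nondecreasing in $x_2$. By elliptic estimates, the limit $z$ is a smooth solution of $\Delta z=W'(z)$ in $\overline\Sigma$ with boundary values $\psi$. The strong maximum principle gives $\partial_2z>0$, so $z$ is stable in $\Sigma$.

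The limits of $z$ as $x_2\to\pm\infty$ are even solutions of the ordinary differential equation that lie between $g_{-3}$ and $g_{-1}$. They are therefore of the form $g_E$ with $E\in[-3,-1]$. In view of their values at $L$ and of Lemma \ref{potential} ii), they are $g_{-3}$ and $g_{-1}$. After a translation in $x_2$, we can assume that $z(0)=g_{-2}(0)$.

\smallskip

{\it Step 2. Constant boundary values.} Apply Step 1 to the functions $\psi(\cdot/n)$ and let $n\to\infty$. A subsequence converges to a solution $v$ which is equal to a constant $\tau$ on $\partial\Sigma$. It is stable in $\Sigma$, even in $x_1$ and nondecreasing in $x_2$. It lies between $g_{-3}$ and $g_{-1}$, and $v(0)=g_{-2}(0)$. If $\partial_2v\equiv0$, then $v=g_{-2}(x_1)$, which contradicts Lemma \ref{potential} iii). Hence $\partial_2v>0$ in $\Sigma$.

\smallskip

{\it Step 3. The Modica function.} Let $P$ be the Modica function of $v$. As $x_2\to\pm\infty$, $v$ converges in $C^1([-L,L])$ to solutions $g_E$ with $E\in[-3,-1]$. So $P$ converges uniformly to constants in $[1,3]$.

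Since $W'>0$, the bounded function $v$ is subharmonic, and therefore $v\leq\tau$. On $\{x_1=L\}$ we then have $\partial_1v\geq0$, $\partial_2v=0$ and $\partial_{12}v\leq0$. By \eqref{id}, $\partial_2P=\partial_1v\,\partial_{12}v\leq0$ on this line. As $P$ is even in $x_1$, it follows that $1\leq P\leq3$ on $\partial\Sigma$.

Inside $\Sigma$ the gradient of $v$ does not vanish, and \eqref{id} gives $\operatorname{div}(|\nabla v|^{-2}\nabla P)=0$. The strong maximum principle shows that $1\leq P\leq3$ in $\Sigma$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{counter}.} Let $L\to\infty$ in Lemma \ref{strip}. By interior estimates, a subsequence of the solutions converges to a stable solution $u$ of \eqref{eq}, even in $x_1$, with
$$g_{-3}(x_1)\leq u\leq g_{-1}(x_1),\qquad u(0)=g_{-2}(0),\qquad u_2\geq0,\qquad1\leq P\leq3 .$$
If $u_2\equiv0$, then $u=g_{-2}(x_1)$, which is unstable. So $u_2>0$ by the strong maximum principle.

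A one-dimensional monotone function that is even in $x_1$ depends only on $x_2$. This is not the case for $u$, because $u\geq g_{-3}(x_1)\to\infty$ as $|x_1|\to\infty$. Hence $u$ is not one-dimensional.

Finally, since $W$ is increasing,
$$|\nabla u|^2=2(W(u)+P)\leq2W(g_{-1}(x_1))+6 .$$
If $W_0(t)=t^p$ with $2/3<p<2$, then \eqref{X} gives $g_{-1}(s)=O(|s|^{2/(2-p)})$ as $|s|\to\infty$. The stated gradient bound follows. \qed

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio, X. Cabr\'e, On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property, Acta Appl. Math. 65 (2001), 9--33.

\bibitem{AC} L. Ambrosio, X. Cabr\'e, Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi, J. Amer. Math. Soc. 13 (2000), 725--739.

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997), 69--94.

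\bibitem{BF} N. Beuvin, A. Farina, One-dimensional symmetry results for semilinear equations and inequalities on half-spaces, arXiv:2509.08431.

\bibitem{CC} X. Cabr\'e, A. Capella, On the stability of radial solutions of semilinear elliptic equations in all of $\R^n$, C. R. Math. Acad. Sci. Paris 338 (2004), 769--774.

\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon, J. Serra, Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional, arXiv:2609.30194.

\bibitem{Da} E. N. Dancer, Stable and finite Morse index solutions on $\R^n$ or on bounded domains with small diffusion, Trans. Amer. Math. Soc. 357 (2005), 1225--1243.

\bibitem{DG} E. De Giorgi, Convergence problems for functionals and operators, in: Proc. Int. Meeting on Recent Methods in Nonlinear Analysis (Rome, 1978), Pitagora, Bologna, 1979, 131--188.

\bibitem{DP} L. De Pascale, The Morse--Sard theorem in Sobolev spaces, Indiana Univ. Math. J. 50 (2001), 1371--1386.

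\bibitem{DR} F. De Regibus, D. Ruiz, Monotone heteroclinic solutions to semilinear PDEs in cylinders and applications, arXiv:2407.04546.

\bibitem{DKW} M. del Pino, M. Kowalczyk, J. Wei, On De Giorgi's conjecture in dimension $N\geq9$, Ann. of Math. 174 (2011), 1485--1569.

\bibitem{Fa} A. Farina, One-dimensional symmetry for solutions of quasilinear equations in $\R^2$, Boll. Unione Mat. Ital. Sez. B 6 (2003), 685--692.

\bibitem{FSV} A. Farina, B. Sciunzi, E. Valdinoci, Bernstein and De Giorgi type problems: new results via a geometric approach, Ann. Sc. Norm. Super. Pisa Cl. Sci. 7 (2008), 741--791.

\bibitem{GG} N. Ghoussoub, C. Gui, On a conjecture of De Giorgi and some related problems, Math. Ann. 311 (1998), 481--491.

\bibitem{GXX} C. Gui, C. Xie, H. Xu, On a classification of steady solutions to two-dimensional Euler equations, preprint, 2024.

\bibitem{HN} F. Hamel, N. Nadirashvili, A Liouville theorem for the Euler equations in the plane, Arch. Ration. Mech. Anal. 233 (2019), 599--642.

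\bibitem{HZZ} L.-H. Huang, Y. Zhou, W. Zou, Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities, arXiv:2610.21641.

\bibitem{JM} D. Jerison, R. Monneau, Towards a counter-example to a conjecture of De Giorgi in high dimensions, Ann. Mat. Pura Appl. 183 (2004), 439--467.

\bibitem{K} J. B. Keller, On solutions of $\Delta u=f(u)$, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{LLW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$, arXiv:2609.21680.

\bibitem{Mod} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{MO} L. Moschini, New Liouville theorems for linear second order degenerate elliptic equations in divergence form, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 11--23.

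\bibitem{OAI} OpenAI, A positive resolution of De Giorgi's conjecture in dimension eight, preprint, 2026, github.com/openai/math.

\bibitem{O} R. Osserman, On the inequality $\Delta u\geq f(u)$, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{SZ} P. Sternberg, K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\bibitem{V2} S. Villegas, Asymptotic behavior of stable radial solutions of semilinear elliptic equations in $\R^N$, J. Math. Pures Appl. 88 (2007), 241--250.

\bibitem{V} S. Villegas, Sharp Liouville theorems, Adv. Nonlinear Stud. 21 (2021), 95--105.

\end{thebibliography}

\end{document}
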